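\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\per}{per}
\newcommand{\row}[1]{#1^{\mathrm{r}}}
\newcommand{\col}[1]{#1^{\mathrm{c}}}
\usepackage{hyperref}

\title{Disjoint Total Dominating Sets in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the vertex set of every planar graph with minimum degree at least three splits into two total dominating sets. This settles a conjecture of Francis, Illickan, Jose and Rajendraprasad, who proved the case of near-triangulations. The result holds for all $K_{3,3}$-minor-free graphs and tolerates one vertex of degree two. It fails for planar graphs with two such vertices, and it fails for $K_5$-minor-free graphs. We also decide in polynomial time whether an arbitrary planar graph has two disjoint total dominating sets.
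\end{abstract}

\section{Introduction}

Graphs are finite and, unless they are called signed, simple. We say that a set $V'$ of vertices of a graph $G$ is \emph{satisfiable} if $V(G)$ can be split into two parts so that each vertex of $V'$ has a neighbor in both. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a planar graph or, more generally, a graph with no $K_{3,3}$ minor. Let $V'$ consist of all vertices of degree at least three and at most one vertex of degree two. Then $V'$ is satisfiable.
\end{theorem}

A set of vertices is \emph{total dominating} if every vertex of the graph has a neighbor in it. The \emph{total domatic number} $d_t(G)$ is the largest number of pairwise disjoint total dominating sets in $G$. Thus $d_t(G)\ge 2$ exactly when $V(G)$ is satisfiable, and we obtain

\begin{corollary}[Conjecture 2 of \cite{fijr}]\label{cor:planar}
Every planar graph $G$ with minimum degree at least three has $d_t(G)\ge2$.
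\end{corollary}

Goddard and Henning \cite{god} conjectured this for triangulations, and Nagy \cite{nag} verified it for Hamiltonian ones. Francis, Illickan, Jose and Rajendraprasad \cite{fijr} proved their conjecture in a stronger form. They showed that in a \emph{near-triangulation} (a plane graph whose bounded faces are triangles) the vertices of degree at least three, together with any two vertices of degree two, form a satisfiable set. They asked whether this theorem extends to all planar graphs, conjectured Corollary~\ref{cor:planar}, and confirmed it for bipartite graphs and for minimum degree five. To our knowledge the general case has remained open.

Theorem~\ref{thm:main} cannot be improved in either of two natural ways. First, a second vertex of degree two cannot be allowed, so the theorem of \cite{fijr} does not extend verbatim. Take a path $x_1x_2x_3$, a vertex $u$ adjacent to $x_1,x_2$, a vertex $w$ adjacent to $x_2,x_3$, and an edge $rz$ with both ends adjacent to $x_1$ and $x_3$. This graph has a plane drawing with just two non-triangular faces, and only $u$ and $w$ have degree two. Suppose that every vertex has a red and a blue neighbor, and that $x_2$ is red. The neighborhoods of $u$ and $w$ force $x_1$ and $x_3$ to be blue. Those of $r$ and $z$ then force $z$ and $r$ to be red, and those of $x_1$ and $x_3$ force $u$ and $w$ to be blue. Now $x_2$ has no red neighbor.

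Second, $K_{3,3}$ cannot be replaced by $K_5$, even when the minimum degree is three. Replace each edge $pq$ of a triangle by seven new vertices $a_1,a_2,a_3,b_1,b_2,b_3,t$, where $N(b_i)=\{p,q,a_i\}$ and $N(t)=\{a_1,a_2,a_3\}$. If $b_1,b_2,b_3,t$ all have neighbors of both colors, then $p$ and $q$ have different colors, and this cannot happen on all three edges. Glue a copy of $K_4$ at each $a_i$ to raise the minimum degree to three. Each gadget, together with $pq$, is a subdivision of $K_{3,3}$ plus an edge, and so has no $K_5$ minor. Gluing along vertices and edges preserves this property.

We can also say exactly when a second vertex of degree two causes failure. Call a graph \emph{sign-nonsingular} if its adjacency matrix $A$ has $\per A=|\det A|>0$.

\begin{theorem}\label{thm:two}
Let $G$ have no $K_{3,3}$ minor, and let $V'$ consist of all vertices of degree at least three and at most two vertices of degree two. Then $V'$ is satisfiable if and only if it does not contain the vertex set of a sign-nonsingular component of $G$.
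\end{theorem}

Our arguments also recover the full theorem of \cite{fijr}; see Section~\ref{sec:more}. With no restriction on degrees, we have an algorithm.

\begin{theorem}\label{thm:algo}
Given a planar graph $G$ and a set $V'\subseteq V(G)$, one can decide in polynomial time whether $V'$ is satisfiable. In particular, one can decide in polynomial time whether $d_t(G)\ge2$.
\end{theorem}

In contrast, it is NP-complete to decide whether $d_t(G)\ge2$ for bipartite graphs (Heggernes and Telle \cite{heg}), and whether $d_t(G)\ge3$ for bipartite planar graphs (Koivisto, Laakkonen and Lauri \cite{koi}).

Satisfiability is two-colorability of a hypergraph of open neighborhoods, and our method comes from that side of the subject. Seymour \cite{sey} showed that a minimal hypergraph which is not two-colorable has at least as many edges as vertices, and he related the case of equality to digraphs without even cycles. Thomassen \cite{tho} and McCuaig \cite{mcc1} gave sufficient conditions for an even cycle. This connection is known to yield two disjoint total dominating sets in $k$-regular graphs for $k\ge4$; see Henning and Yeo \cite{hy}. Degree three is more delicate, since the Heawood graph has $d_t=1$; see Akbari et al.\ \cite{akb} for cubic graphs. We handle it with the structure theorem for Pfaffian braces of McCuaig \cite{mcc2} and of Robertson, Seymour and Thomas \cite{rst}.

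\subsection*{Terminology and notation}

A \emph{$k$-vertex} has degree $k$, and a \emph{$k^+$-vertex} has degree at least $k$. For a set $A$ of vertices, $N(A)$ is the union of the open neighborhoods of its members. It may meet $A$, and $A$ is \emph{independent} if it does not.

A \emph{signed graph} has a sign $s(e)\in\{+1,-1\}$ on every edge $e$. It has no parallel edges, but each vertex may carry one loop. A loop at $v$ puts $v$ in $N(v)$, and $d(v)=|N(v)|$. Loops are ignored when we speak of connectivity, blocks and minors. An ordinary graph is regarded as having only positive edges. The sign of a cycle is the product of the signs of its edges.

A \emph{coloring} is a map $f$ into $\{+1,-1\}$, and \emph{flipping} replaces $f$ by $-f$. A vertex $v$ \emph{sees} the values $s(vw)f(w)$ for $w\in N(v)$, and it is \emph{satisfied} if it sees both values. A set is \emph{satisfiable} if one coloring satisfies all its members; for ordinary graphs this agrees with the definition above. A minimal unsatisfiable set is \emph{critical}, and a signed graph is critical if its vertex set is.

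A \emph{system} is a signed bipartite graph whose two parts are called \emph{rows} and \emph{columns}. In a system we color only the columns and try to satisfy only the rows. For a signed graph $K$ and $C\subseteq V(K)$, the system $B(K,C)$ has a row $\row v$ for each $v\in C$ and a column $\col w$ for each $w\in N(C)$. It has an edge $\row v\col w$ of sign $s(vw)$ whenever $vw\in E(K)$. So $B(K,C)$ is satisfiable exactly when $C$ is. We write $B(K)$ for $B(K,V(K))$.

A system is \emph{square} if it has equally many rows and columns. Its perfect matchings then correspond to the nonzero terms in the determinant of its signed biadjacency matrix. It is \emph{sign-nonsingular} if it has a perfect matching and all these terms have the same sign. For an ordinary graph $G$ without isolated vertices, $B(G)$ is sign-nonsingular exactly when $G$ is.

A cycle is \emph{conformal} if the graph left after deleting its vertices has a perfect matching. Switching a perfect matching along an alternating cycle of length $2k$ multiplies its term by $(-1)^{k+1}$ times the sign of the cycle. Hence a system with a perfect matching is sign-nonsingular if and only if every conformal cycle of length $2k$ has sign $(-1)^{k+1}$. A bipartite graph that admits such a signing is \emph{Pfaffian}.

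\section{Proof of Theorem~\ref{thm:main}}

We show that a critical set is either independent or a whole component, and then exclude both possibilities. The first three observations are signed forms of Seymour's arguments \cite{sey}; we include their short proofs.

\begin{observation}\label{obs:greedy}
Let $U$ be a set of columns of a system such that $|N(U)|=|U|$ and $|N(U')|>|U'|$ for every nonempty proper subset $U'$ of $U$.
\begin{enumerate}
\item[(a)] Every edge between $U$ and $N(U)$ lies in a perfect matching between these sets.
\item[(b)] Let $M$ be such a matching and let $\emptyset\ne U_0\subseteq U$. Suppose that all columns except those of $U\setminus U_0$ are colored, and that the $M$-partners of $U_0$ already see both values. Then the coloring extends to one that satisfies $N(U)$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) follows from Hall's marriage theorem after deleting the ends of the edge. For (b), if $U_0\neq U$, then $|N(U_0)|>|U_0|$, so the partner of some $w\in U\setminus U_0$ has a neighbor in $U_0$. Color $w$ so as to satisfy its partner, add $w$ to $U_0$, and repeat.
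\end{proof}

Call a system \emph{expanding} if it is connected and $|N(U)|>|U|$ for every nonempty proper subset $U$ of its columns.

\begin{observation}\label{obs:remove}
Let $B$ be a connected system that is not expanding, and let $U$ be a minimal nonempty set of columns with $|N(U)|\le|U|$. If the rows outside $N(U)$ are satisfiable, then so is $B$.
\end{observation}
\begin{proof}
The set $U$ does not contain all columns, and no column is isolated. Minimality gives $|N(U)|=|U|$, so Observation~\ref{obs:greedy} applies to $U$; fix a matching $M$ as there. Color the columns outside $U$ so as to satisfy the rows outside $N(U)$. Since $B$ is connected, some row of $N(U)$ has a neighbor outside $U$. Satisfy this row by coloring its $M$-partner, and apply Observation~\ref{obs:greedy}(b).
\end{proof}

\begin{observation}\label{obs:square}
A sign-nonsingular system is unsatisfiable. Conversely, an unsatisfiable system that is square and expanding is sign-nonsingular.
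\end{observation}
\begin{proof}
If $f$ satisfies all rows, we can multiply the entries of the signed biadjacency matrix by positive numbers so that $f$ lies in its kernel. This is impossible for a sign-nonsingular system.

Now let $B$ be square and expanding, so that Observation~\ref{obs:greedy} applies to the set of all columns. If $B$ is not sign-nonsingular, it has a conformal cycle $w_1r_1\cdots w_kr_k$ of sign $(-1)^k$, where the $w_i$ are columns. The equations
\[
f(w_{i+1})=-s(r_iw_i)\,s(r_iw_{i+1})\,f(w_i)\qquad(\text{indices modulo }k)
\]
are then consistent, and a solution satisfies every $r_i$. Extend $\{w_1r_1,\dots,w_kr_k\}$ to a perfect matching and apply Observation~\ref{obs:greedy}(b).
\end{proof}

The next observation uses the symmetry of adjacency, which has no counterpart in a general hypergraph.

\begin{observation}[Key Observation]\label{obs:key}
Let $K$ be a signed graph and $C\subseteq V(K)$. If $B(K,C)$ is expanding, then either $C$ is independent, or $C=N(C)$ and $C$ is the vertex set of a component of $K$.
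\end{observation}
\begin{proof}
Suppose that $U=C\cap N(C)$ is nonempty. If $v\in C$ is adjacent to a vertex of $U\subseteq C$, then $v\in N(C)$, and so $v\in U$. The columns indexed by $U$ are therefore adjacent only to rows indexed by $U$. Expansion forces $U=N(C)$. Every row is adjacent to some column, so also $C\subseteq U$. Hence $C=N(C)$ is a union of components, and there is only one because $B(K,C)$ is connected.
\end{proof}

\begin{lemma}\label{lem:critical}
If $C$ is a critical set in a signed graph $K$, then $B(K,C)$ is expanding. Moreover, either $C$ is independent, or $C$ is the vertex set of a component and $B(K,C)$ is sign-nonsingular.
\end{lemma}
\begin{proof}
The components of a system can be colored separately, so $B(K,C)$ is connected. It is expanding by Observation~\ref{obs:remove}. The rest follows from Observations~\ref{obs:key} and~\ref{obs:square}.
\end{proof}

We dispose of independent sets first. The planar case of the following proof is the color-merging argument of \cite{fijr}.

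\begin{lemma}\label{lem:independent}
Let $G$ have no $K_{3,3}$ minor, and let $I$ be an independent set of $2^+$-vertices containing at most two $2$-vertices. Then $I$ is satisfiable.
\end{lemma}
\begin{proof}
We use induction on $|I|$. Delete the edges not incident with $I$, and keep only three edges at each $3^+$-vertex of $I$. Thus we may assume that $G$ is bipartite with parts $I$ and $W$, and that the degrees in $I$ are two or three.

Suppose that $G$ is planar. Delete each vertex of $I$ and make its neighbors pairwise adjacent. The resulting graph on $W$ is planar, so it has a proper four-coloring \cite{ah}. There are three ways to merge the four colors into two pairs. Each of them satisfies all $3$-vertices of $I$, and each $2$-vertex of $I$ rules out only one. So some way satisfies $I$.

Suppose that $G$ is not planar. A $3$-connected graph with no $K_{3,3}$ minor is planar or $K_5$ \cite{hall}. Decomposing $G$ along cuts of size at most two therefore gives the following (see \cite{asa}): $G$ contains a subdivision of $K_5$, with set $Z$ of branch vertices, such that every component of $G-Z$ has at most two neighbors in $Z$. The degrees show that $Z\subseteq W$. Hence each of the ten subdivided edges passes through $I$, and their interiors lie in ten different components of $G-Z$. One of these components, say $D$, contains no $2$-vertex of $I$. Let $a,b$ be its neighbors in $Z$.

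By induction, some coloring $f$ of $G-D$ satisfies $I\setminus V(D)$. Form $G_1$ from $G[V(D)\cup\{a,b\}]$ by adding a new $a$--$b$ path, of length two if $f(a)\ne f(b)$ and of length four otherwise. Let $I_1$ consist of $I\cap V(D)$ and the one or two neighbors of $a$ and $b$ on this path. The graph $G_1$ is a subdivision of a minor of $G$, so it has no $K_{3,3}$ minor. Also $|I_1|\le|I|-9+2$. By induction some coloring satisfies $I_1$ in $G_1$. After flipping if necessary, it agrees with $f$ on $a$ and $b$, and the two colorings together satisfy $I$.
\end{proof}

To exclude whole components we need braces. A \emph{brace} is a connected bipartite graph on at least four vertices in which every matching of size at most two extends to a perfect matching. Every $4$-cycle in a brace is conformal. We use two standard facts (see \cite[3.1 and 3.2]{rst}). A square system with $n\ge3$ rows is a brace if and only if
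\begin{equation}\label{eq:brace}
|N(A)|\ge|A|+2\quad\text{for every set $A$ of rows with }1\le|A|\le n-2,
\end{equation}
and a brace on at least six vertices is $3$-connected.

Let $B_1,B_2,B_3$ be graphs such that any two intersect in the same $4$-cycle $C_0$, and each has a vertex outside $C_0$. A \emph{trisum} of them is obtained from their union by deleting some, possibly none, of the edges of $C_0$.

\begin{theorem}[McCuaig \cite{mcc2}; Robertson, Seymour and Thomas \cite{rst}; see also \cite{survey}]\label{thm:structure}
Every Pfaffian brace is either the Heawood graph or can be obtained from planar braces by repeated trisums.
\end{theorem}

Gorsky, Johanni and Wiederrecht \cite{gjw} used this theorem and Euler's formula to find edge-disjoint $4$-cycles in Pfaffian braces. We follow the same route to find vertex-disjoint ones. For a connected plane graph, Euler's formula reads
\begin{equation}\label{eq:euler}
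\sum_{\text{faces }F}\frac{6-|F|}{2}=6+\sum_{v}\bigl(d(v)-3\bigr).
\end{equation}

\begin{lemma}\label{lem:three}
A nonplanar Pfaffian brace other than the Heawood graph has three vertex-disjoint $4$-cycles.
\end{lemma}
\begin{proof}
We claim that if $B$ has more than four vertices and is obtained from planar braces by repeated trisums, then for every $4$-cycle $C$ of $B$ there is a $4$-cycle in $B-V(C)$.

First let $B$ be a planar brace. It is $3$-connected, so its faces are bounded by even cycles. Draw it with some vertex inside $C$. Let $D$ be the subgraph formed by $C$ and its inside, and let $t$ be the number of edges from $C$ to inside vertices. For $D$, the right side of \eqref{eq:euler} is at least $6+(8+t-12)=t+2$, and the outer face contributes $1$ to the left side. Hence $D$ has at least $t+1$ inner faces that are quadrilaterals. An inner face meeting $C$ contains at least two of the $t$ edges, so there are at most $t$ such faces. Some quadrilateral therefore avoids $C$.

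Next let $B$ be a trisum of $B_1,B_2,B_3$ at $C_0$. By induction each $B_i-V(C_0)$ has a $4$-cycle $Q_i$. These three cycles are disjoint and no edge joins two of them, so $C$ misses one of them. This proves the claim. By Theorem~\ref{thm:structure}, the brace in the lemma is such a trisum, and $Q_1,Q_2,Q_3$ are the required cycles.
\end{proof}

\begin{lemma}\label{lem:wheel}
Let $B$ be a sign-nonsingular brace on at least six vertices, other than the Heawood graph. Suppose that a set $Z$ of at most two vertices meets every negative edge. Then the following hold.
\begin{enumerate}
\item[(a)] $B$ is planar, $|Z|=2$, and every vertex outside $Z$ has degree three.
\item[(b)] Every face meeting $Z$ is a quadrilateral containing only one vertex of $Z$.
\item[(c)] For each $p\in Z$, the graph $B-Z$ has a cycle $a_1b_1\cdots a_mb_m$ such that $N(p)=\{a_1,\dots,a_m\}$ and the signs $s(pa_i)$ alternate cyclically. In particular, $m$ is even and $m\ge4$.
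\end{enumerate}
\end{lemma}
\begin{proof}
Every $4$-cycle is conformal, hence negative, and so it meets $Z$. By Lemma~\ref{lem:three}, $B$ is planar. Let $q$ be the number of its quadrilateral faces. By \eqref{eq:euler} and $3$-connectivity,
\[
q\ \ge\ 6+\sum_v\bigl(d(v)-3\bigr)\ \ge\ 6-3|Z|+\sum_{z\in Z}d(z)\ \ge\ \sum_{z\in Z}d(z)\ \ge\ q .
\]
Equality holds throughout, which gives (a) and (b). Write the faces around $p$ as $pa_ib_ia_{i+1}$, with indices modulo $m=d(p)\ge3$. Then $a_1b_1\cdots a_mb_m$ bounds a face of the $2$-connected graph $B-p$, so it is a cycle. By (b) it avoids $Z$, so its edges are positive. Each face $pa_ib_ia_{i+1}$ is negative, and hence $s(pa_i)=-s(pa_{i+1})$.
\end{proof}

We will remove $2$-vertices and cut vertices at the price of signs and a loop at a single vertex. The next definition describes what remains.

\begin{definition}\label{def:rooted}
A \emph{rooted obstruction} is a signed graph $K$ on at least two vertices, with a vertex $x$, such that:
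\begin{enumerate}
\item[(R1)] $K$ is critical;
\item[(R2)] every vertex other than $x$ is a $3^+$-vertex, and $x$ is a $3^+$-vertex or carries a loop;
\item[(R3)] every loop and every negative edge is incident with $x$;
\item[(R4)] if we delete the loop, if any, and split $x$ into two adjacent vertices, one taking the positive edges at $x$ and the other the negative ones, then the resulting graph has no $K_{3,3}$ minor.
\end{enumerate}
\end{definition}

By (R4), $K$ itself has no $K_{3,3}$ minor. Condition (R4) also implies:
\begin{itemize}
\item[$(*)$] no cycle of $K-x$ contains four neighbors of $x$ whose edges to $x$ alternate in sign along the cycle.
\end{itemize}
Indeed, such a cycle and the two halves of $x$ would form a subdivision of $K_{3,3}$.

\begin{observation}\label{obs:block}
Let $K$ be a critical signed graph and let $L$ be an end block of $K$, attached at a cut vertex $c$. Then $L$ becomes critical when $c$ is given a loop of a suitable sign, replacing any loop it had.
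\end{observation}
\begin{proof}
Let $g$ satisfy $V(K)\setminus\{c\}$, and let $c'$ be a neighbor of $c$ outside $L$. Give the loop the sign $s(cc')g(c')g(c)$, and call the resulting signed graph $L'$.

Suppose that a coloring $f$ satisfies all of $L'$. Flip $f$ so that $f(c)=g(c)$, and extend it by $g$ outside $L$. The value that $c$ saw along the loop is now seen along $cc'$. So all of $K$ is satisfied, a contradiction.

Thus $L'$ has a critical set. This set contains $c$, since $g$ satisfies all other vertices of $L'$. Because of the loop it is not independent, so it equals $V(L')$ by Lemma~\ref{lem:critical}.
\end{proof}

\begin{lemma}\label{lem:noroot}
There is no rooted obstruction.
\end{lemma}

Suppose otherwise. Until the lemma is proved, let $(K,x)$ be a rooted obstruction with the fewest vertices. By Lemma~\ref{lem:critical}, $K$ is connected and $B(K)$ is expanding and sign-nonsingular. In particular,
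\begin{equation}\label{eq:surplus}
|N(A)|>|A|\quad\text{for every nonempty proper subset $A$ of }V(K).
\end{equation}
By Observation~\ref{obs:greedy}(a), every edge of $B(K)$ lies in a perfect matching.

\begin{observation}\label{obs:2conn}
$K$ is $2$-connected, has at least four vertices, and has minimum degree at least three.
\end{observation}
\begin{proof}
If $K$ has a cut vertex, it has an end block $L$, attached at some $c$, with $x\notin V(L)\setminus\{c\}$. Let $L'$ be given by Observation~\ref{obs:block}. Then $(L',c)$ satisfies (R1)--(R3). If $c=x$, it inherits (R4). If $c\neq x$, splitting $c$ only adds a pendant edge to $L$, so (R4) again holds. This contradicts the choice of $K$. The remaining assertions now follow from (R2) and (R3).
\end{proof}

The next proof uses a tight cut contraction; its effect on signs is treated as in Vazirani and Yannakakis \cite{vy}.

\begin{observation}\label{obs:notight}
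Every nonempty independent set $A$ of $K$ has $|N(A)|\ge|A|+2$.
\end{observation}
\begin{proof}
Let $A$ be a counterexample of minimum size. Then $|N(A)|=|A|+1$ by \eqref{eq:surplus}, and $|A|\ge2$ by Observation~\ref{obs:2conn}. Since $A$ is independent, we may identify $H=B(K,A)$ with the subgraph of $K$ formed by the edges incident with $A$. Form a square system $B'$ from $H$ by adding a row $y$, adjacent to those vertices of $N(A)$ that have a neighbor outside $A$ in $K$. We choose the signs at $y$ below.

We first check \eqref{eq:brace} for $B'$. For sets of rows not containing $y$, it follows from the minimality of $A$. Suppose that it fails for $A'\cup\{y\}$, where $A'\subseteq A$ and $|A'|\le|A|-2$. Let $U$ be the set of columns of $B'$ with no neighbor in $A'\cup\{y\}$. Then
\[
|U|\ \ge\ (|A|+1)-(|A'|+2)\ =\ |A\setminus A'|-1\ \ge\ 1,
\]
and $N_K(U)\subseteq A\setminus A'$. So $U$ is independent in $K$ and $|N_K(U)|\le|U|+1$. By \eqref{eq:surplus}, $|U|<|N_K(U)|\le|A|$, contrary to the choice of $A$. Hence $B'$ is a brace, and it has at least six vertices.

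For each neighbor $w$ of $y$, choose a perfect matching of $B(K)$ that matches $\col w$ to a row outside $A$. It must match $A$ onto $N(A)\setminus\{w\}$; let $M_w$ be the set of its remaining edges. Every perfect matching of $B'$ has the form $M\cup\{yw\}$, and then $M\cup M_w$ is a perfect matching of $B(K)$. The ratio of their determinant terms is $s(yw)$ times a sign that depends only on $w$. Choose $s(yw)$ so that this ratio is $1$. Then $B'$ is sign-nonsingular.

The Heawood graph minus a vertex has $13$ vertices, $18$ edges and girth six, so it is nonplanar. Being subcubic, it contains a subdivision of $K_{3,3}$. Since $H\subseteq K$, it follows that $B'$ is not the Heawood graph. Apply Lemma~\ref{lem:wheel} with $Z=\{x,y\}\cap V(B')$. By (a), $x$ lies in $H$. By (c), $H-x$ has a cycle that violates $(*)$.
\end{proof}

\begin{observation}\label{obs:isbrace}
$B(K)$ is a brace.
\end{observation}
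\begin{proof}
Otherwise some $A\subseteq V(K)$ has $1\le|A|\le|V(K)|-2$ and $|N(A)|\le|A|+1$. Put $A_0=A\setminus N(A)$ and $Y=N(A)\setminus A$, so that $|Y|\le|A_0|+1$. No vertex of $A_0$ has a neighbor in $A$. Hence $A_0$ is independent and $N(A_0)\subseteq Y$. By Observation~\ref{obs:notight}, $A_0=\emptyset$. Then $|Y|\le1$, and $Y$ separates $A$ from the nonempty set $V(K)\setminus(A\cup Y)$. This contradicts Observation~\ref{obs:2conn}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noroot}]
Suppose that $B(K)$ is the Heawood graph. Then the unsigned adjacency matrix $P$ of $K$, with a diagonal $1$ for a loop, is a symmetric incidence matrix of the Fano plane. So $P^2=2I+J$, where $J$ is the all-ones matrix. Apart from the simple eigenvalue $3$, all eigenvalues of $P$ are $\pm\sqrt2$. The trace is an integer, so it equals $3$. But $K$ has at most one loop.

Hence Lemma~\ref{lem:wheel} applies to $B(K)$ with $Z=\{\row x,\col x\}$. By (b) these two vertices are nonadjacent, so $K$ has no loop. Let $C=a_1b_1\cdots a_mb_m$ be the cycle given by (c) for $p=\row x$. Let $\sigma$ be the automorphism of $B(K)$ that exchanges $\row v$ and $\col v$ for every $v$.

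If the vertices of $C$ come from distinct vertices of $K$, they form a cycle in $K-x$ that violates $(*)$. So $b_j=\sigma(a_i)$ for some $i,j$, and $b_j$ is adjacent to $\col x$. Since $b_j$ has degree three, some face contains the path $\col x\,b_j\,a_{j+1}$. By (b) this face is a quadrilateral that avoids $\row x$. The neighbors of $a_{j+1}$ are $\row x$, $b_j$ and $b_{j+1}$, so the fourth vertex of the face is $b_{j+1}$. Thus $b_{j+1}$ is also adjacent to $\col x$. Repeating this argument, and using $d(\col x)=m$, we get
\[
\{b_1,\dots,b_m\}=N(\col x)=\sigma(\{a_1,\dots,a_m\}).
\]
Every vertex of $C$ has its third neighbor in $Z$, so $C$ is induced. Hence $\sigma$ restricts to an automorphism of $C$ of order two. It fixes no vertex, and it fixes no edge because $K$ has no loop. So it is the rotation of $C$ by $m$ steps. As $m$ is even, this rotation takes rows to rows, which $\sigma$ does not.
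\end{proof}

It remains to remove the $2$-vertex.

\begin{observation}\label{obs:common}
In a critical ordinary graph, the two neighbors of a $2$-vertex $u$ have no common neighbor other than $u$.
\end{observation}
\begin{proof}
If $v$ is another, then a coloring that satisfies every vertex other than $v$ satisfies $u$, and therefore $v$ as well.
\end{proof}

\begin{construction}[$(K,x)$]\label{con:contract}
Let $G$ be a critical graph with no $K_{3,3}$ minor. Suppose that $G$ has a $2$-vertex $u$, with neighbors $x_1,x_2$, and that all other vertices are $3^+$-vertices. Delete $u$ and identify $x_1$ and $x_2$ into a vertex $x$. Make the edges that were incident with $x_2$ negative and all others positive. In particular, an edge $x_1x_2$ becomes a negative loop. Call the resulting signed graph $K$.
\end{construction}

\begin{observation}\label{obs:contract}
The pair $(K,x)$ of Construction~\ref{con:contract} is a rooted obstruction.
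\end{observation}
\begin{proof}
By Observation~\ref{obs:common}, no parallel edges arise and the vertices other than $x$ keep their degrees. There is such a vertex, and $x$ either has a loop or has degree at least four. So (R2) and (R3) hold. Splitting $x$ gives $G$ with the edge $ux_1$ contracted, so (R4) holds.

Colorings $f$ of $K$ correspond to colorings $g$ of $G-u$ that satisfy $u$: put $g(x_1)=f(x)$, $g(x_2)=-f(x)$, and $g=f$ elsewhere. A vertex outside $\{u,x_1,x_2\}$ is satisfied by $g$ exactly when it is satisfied by $f$. Let $X_i$ be the nonempty set of colors that $g$ uses on $N_G(x_i)\setminus\{u\}$. The set of values seen by $x$ is $X_1\cup(-X_2)$. This remains true when there is a loop, as $-f(x)=g(x_2)=-g(x_1)$. Hence $x$ is satisfied if and only if $X_1\cap X_2\ne\emptyset$. That in turn holds if and only if $u$ can be colored so as to satisfy both $x_1$ and $x_2$.

It follows that $V(K)$ is unsatisfiable. For $v\neq x$, a coloring of $G$ satisfying $V(G)\setminus\{v\}$ gives one of $K$ satisfying $V(K)\setminus\{v\}$. Likewise, one satisfying $V(G)\setminus\{x_1\}$ gives one satisfying $V(K)\setminus\{x\}$. This proves (R1).
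\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $V'$ is unsatisfiable, and let $C\subseteq V'$ be critical. By Lemma~\ref{lem:independent}, $C$ is not independent. By Lemma~\ref{lem:critical}, $G[C]$ is a component of $G$. It is critical, and all its vertices are $3^+$-vertices apart from at most one $2$-vertex. If it has no $2$-vertex, it is a rooted obstruction with any vertex as $x$. Otherwise Construction~\ref{con:contract} turns it into one. Both cases contradict Lemma~\ref{lem:noroot}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:two} and~\ref{thm:algo}}\label{sec:more}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The vertex set of a sign-nonsingular component is unsatisfiable by Observation~\ref{obs:square}. Conversely, an unsatisfiable $V'$ contains a critical set. This set is not independent by Lemma~\ref{lem:independent}, so it is the vertex set of a sign-nonsingular component by Lemma~\ref{lem:critical}.
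\end{proof}

\begin{remark}
We can now see why near-triangulations tolerate two $2$-vertices, as proved in \cite{fijr}. In a counterexample, Lemmas~\ref{lem:critical} and~\ref{lem:independent} give a critical component $H$ with minimum degree at least two and at most two $2$-vertices. Let $L$ be an end block of $H$, or $H$ itself if it is $2$-connected. Then $L$ contains a $2$-vertex $u$ of $H$ that is not a cut vertex; otherwise $H$ itself, or the graph given by Observation~\ref{obs:block}, is a rooted obstruction. The block $L$ is a triangulated disk. If it had at least four vertices, the neighbors of $u$ would have a second common neighbor, contrary to Observation~\ref{obs:common}. So every such $L$ is a triangle, and $H$ has at least three $2$-vertices, a contradiction.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
If $V'$ contains a vertex of degree at most one, the answer is no. Otherwise start with $C=V'$. While some component of $B(G,C)$ is not expanding, find in it a set $U$ as in Observation~\ref{obs:remove} and delete the rows $N(U)$ from $C$. This shrinks $C$ and does not change the answer.

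Each step takes polynomial time. By Hall's marriage theorem, a set $W$ of columns contains a nonempty $U$ with $|N(U)|\le|U|$ if and only if, after deleting some one row, no matching covers $W$. Applying this test with one column omitted at a time, we can recognize expanding components and find a minimal $U$ in the others.

At the end every component of $B(G,C)$ is expanding, and we treat the components separately. Let $C'$ index the rows of one of them. By Observation~\ref{obs:key}, there are two cases. If $C'=N(C')$, then by Observation~\ref{obs:square} we need only test whether $B(G,C')$ is sign-nonsingular. This can be done in polynomial time \cite{rst}.

If $C'$ is independent, then $B(G,C')$ is a subgraph of $G$ and hence planar. We use Moret's reduction to maximum cut \cite{mor}. Suppose that a row has neighbors $w_1,\dots,w_k$ in cyclic order, with $k\ge4$. Add two columns $z,z'$ and replace the row by three rows with neighborhoods $\{w_1,w_2,z\}$, $\{z,z'\}$ and $\{z',w_3,\dots,w_k\}$. This preserves planarity. Moreover, $z$ and $z'$ can be colored to satisfy the three new rows exactly when $w_1,\dots,w_k$ are not all of one color.

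After repeating this we have $n_2$ rows of degree two, $n_3$ rows of degree three, and no others. Replace each row by an edge or a triangle on its neighbors, keeping parallel edges. The resulting planar multigraph has a cut with $n_2+2n_3$ edges if and only if the system is satisfiable. A maximum cut of a planar multigraph can be found in polynomial time \cite{had}.
\end{proof}

\section{Concluding Remarks}

Observation~\ref{obs:square} and Lemma~\ref{lem:critical} hold in every graph. Together they say that $d_t(G)\ge2$ if and only if every independent set of $G$ is satisfiable and no component of $G$ is sign-nonsingular. Excluding a $K_{3,3}$ minor was needed only to rule out these two obstructions, so the criterion may be useful in other classes.

Theorem~\ref{thm:two} describes the exceptional graphs with two $2$-vertices by an algebraic condition which can be tested efficiently. We do not have an explicit list of them. It would also be interesting to prove Corollary~\ref{cor:planar} without Theorem~\ref{thm:structure}.

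Our method is tied to two colors. It does not address the four-coloring conjecture for near-triangulations in \cite[Conjecture 1]{fijr}, nor the conjecture of Goddard and Henning \cite{god} that triangulations with minimum degree at least four have three disjoint total dominating sets.

\end{document}
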